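\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\emb}{embdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Res}{Res}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Almost Gorensteinness of canonical singularities]{Almost Gorensteinness and general hyperplane sections of three-dimensional canonical singularities}
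\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Almost Gorenstein local ring, canonical singularity, hyperplane section, elliptic singularity, tangent cone, toric singularity}
\subjclass[2020]{Primary: 13H10, 14B05; Secondary: 13A30, 14E30, 14J17, 14M25}

\begin{abstract}
Let $A$ be the local ring of a three-dimensional canonical singularity over an algebraically closed field of characteristic zero. If $A$ is Gorenstein, a theorem of Reid says that its general hyperplane section is a rational double point or a minimally elliptic singularity.
\par
We extend this theorem to arbitrary index: the general hyperplane section is either rational, or numerically Gorenstein of geometric genus one. It follows that every three-dimensional canonical singularity is almost Gorenstein, has a Cohen-Macaulay tangent cone, and has embedding dimension $e+1$ or $e+2$, where $e$ is the multiplicity.
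\par
We also determine the almost Gorenstein toric singularities of dimension three, and show by examples that almost Gorensteinness can fail for log terminal threefolds and for terminal fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Cohen-Macaulay local ring with canonical module $K_A$. Following Goto, Takahashi and Taniguchi \cite{GTT}, who extended a one-dimensional notion of Barucci and Fr\"oberg \cite{BF}, one says that $A$ is {\bf almost Gorenstein} if there is an embedding $A\to K_A$ whose cokernel $U$ satisfies
\[
\mu(U)=e_0(U).
\]
Here $\mu$ stands for the least number of generators and $e_0$ for the multiplicity.

In dimension two this class contains the singularities that are simplest from the geometric point of view. Rational singularities belong to it by \cite[\S 11]{GTT}, and Okuma, Watanabe and Yoshida \cite{OWY} proved the same for elliptic singularities by describing $U$ on a resolution. In dimension three rationality is no longer enough: the fourth Veronese subring of $k[x,y,z]$ is a counterexample. Our goal is to show that the property does hold for the singularities of canonical models, namely that {\bf all three-dimensional canonical singularities are almost Gorenstein}.

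Let $(A,\m)$ be such a singularity over an algebraically closed field of characteristic zero, let $e=e_0(A)$, and let $B=A/fA$ for a general $f\in\m$. The singularity need not be isolated, and its index is arbitrary. We prove the following (Theorems \ref{t:main} and \ref{t:cone}).
\begin{enumerate}
\item[(I)] Either $B$ is rational, or $B$ is numerically Gorenstein with $p_g(B)=1$.
\item[(II)] $A$ is almost Gorenstein.
\item[(III)] The tangent cone $\gr_\m(A)$ is Cohen-Macaulay, with Hilbert series
\[
\frac{1+(e-1)t}{(1-t)^3}\qquad\text{or}\qquad\frac{1+(e-2)t+t^2}{(1-t)^3}.
\]
In the second case the blowing up of $\m$ is normal and crepant.
\end{enumerate}

When $A$ is Gorenstein, (I) and (III) are Reid's structure theorem \cite[\S 2]{C3f} (see also \cite[\S 5.3]{KM}), which builds on the theory of minimally elliptic singularities \cite{La}. Reid's argument for (I) bounds $p_g(B)$ by the number of generators of $K_A$, and this number is unbounded in higher index. Nor can one simply pass to the index one cover, on which $f$ is a very special function. For terminal singularities Mori's classification \cite{Mo} is available, and that case should be regarded as known; see Stevens \cite{St} for hyperplane sections and Kakimi \cite{Kak} for the Hilbert function. For canonical singularities of higher index in general, we know of no earlier uniform bound on $p_g(B)$.

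The proof uses no classification. By adjunction, the non-negativity of discrepancies gives an inequality $Z_K\le M$ between the canonical cycle and the maximal ideal cycle of $B$, and we determine all non-rational surface singularities satisfying this inequality. The idea of reading discrepancies from the Riemann-Roch formula on a general surface section was used by Kawakita \cite{Kaw} in the Gorenstein case. In place of Gorenstein duality we use the cohomological cycle and the $p_g$-ideals of \cite{OWYgood}. Once (I) is known, (II) follows from the theorems of \cite{GTT} and \cite{OWY} quoted above.

The sections have the following contents.

In Section \ref{s:pre}, we collect what is needed about almost Gorenstein rings, cycles on a resolution, and general hyperplane sections.

In Section \ref{s:main}, we study the inequality $Z_K\le M$ and prove (I) and (II). We allow a boundary divisor, so the results also cover some rings that are not $\Q$-Gorenstein.

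In Section \ref{s:cone}, we prove (III) and compute the Cohen-Macaulay type of $A$.

In Section \ref{s:ex}, we construct a canonical singularity of index three whose general hyperplane section is elliptic and not Gorenstein. Thus the theorem of \cite{OWY} is really needed. We also show that (II) fails for log terminal singularities and in dimension four.

In Section \ref{s:toric}, we give a necessary and sufficient condition for a three-dimensional toric singularity, canonical or not, to be almost Gorenstein.

\section{Preliminaries}\label{s:pre}

We work over an algebraically closed field $k$ of characteristic zero. Unless stated otherwise, $(A,\m)$ is the local ring of a closed point on a normal threefold, $V=\Spec A$, and $(B,\n)$ is the local ring of a closed point on a normal surface. We write $X\to\Spec B$ for a resolution whose closed fiber is a curve $E=\bigcup E_i$. A \emph{general element} of a module is a general $k$-linear combination of a fixed finite set of generators. An invertible sheaf is \emph{generated} if it is generated by its global sections.

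\subsection{Almost Gorenstein rings and non-zero divisors}
We put $\type(S)=\mu(K_S)$ for a Cohen-Macaulay local ring $S$.

\begin{prop}[{\cite[Theorem 3.7, Corollary 3.10]{GTT}}]\label{p:GTT}
Let $S$ be the local ring of a closed point on a Cohen-Macaulay variety of dimension at least two.
\begin{enumerate}
\item If $S/fS$ is almost Gorenstein for a non-zero non-unit $f$, then so is $S$. If $S$ is almost Gorenstein, then so is $S/fS$ for a general $f$ in the maximal ideal.
\item If $S$ is not regular and the cokernel $U$ of an embedding $S\to K_S$ satisfies $\mu(U)=e_0(U)$, then $\mu(U)=\type(S)-1$.
\end{enumerate}
\end{prop}

\subsection{Cycles on a resolution}
A \emph{cycle} (resp.\ \emph{$\Q$-cycle}) is an integral (resp.\ rational) combination of the $E_i$. It is \emph{anti-nef} if its intersection number with each $E_i$ is at most zero. The intersection form on $\Q$-cycles is negative definite, which has the following standard consequence.

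\begin{lem}\label{l:neg}
Let $T$ be a union of components of $E$, and let $P$ be a $\Q$-cycle supported on $T$ with $PE_i\le0$ for all $E_i\subset T$. Then $P\ge0$, and $\supp P$ is a union of connected components of $T$.
\end{lem}

The \emph{canonical cycle} $Z_K$ is the $\Q$-cycle with $Z_KE_i=-K_XE_i$ for all $i$. If it is integral, $B$ is called \emph{numerically Gorenstein}. The \emph{maximal ideal cycle} $M$ is the largest cycle with $\n\cO_X\subset\cO_X(-M)$ (\cite{Yau}). It is anti-nef, and $H^0(\cO_X(-M))=\n$. If $\n\cO_X=\cO_X(-M)$, we say that $M$ \emph{represents} $\n$, and we usually write $Z$ for $M$; in this case $e_0(B)=-Z^2$. Both $Z_K$ and $M$ are compatible with push-forward to a smaller resolution. On the minimal resolution $K_X$ is nef.

For a cycle $D\ge0$ we put $\chi(D)=h^0(\cO_D)-h^1(\cO_D)$. Then
\[
2\chi(D)=-D(D+K_X),\qquad \chi(D+D')=\chi(D)+\chi(D')-DD'.
\]
The geometric genus is $p_g(B)=h^1(\cO_X)$. The ring $B$ is rational if $p_g(B)=0$, and it is elliptic in the sense of \cite{OWY} whenever $p_g(B)=1$. We say that a divisor has \emph{no fixed component} if it is linearly equivalent to an effective divisor containing no $E_i$.

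\begin{lem}\label{l:basic}
Let $D>0$ be a cycle and let $N$, $N'$ be divisors on $X$.
\begin{enumerate}
\item $\ell\bigl(B/H^0(\cO_X(-D))\bigr)=\chi(D)+p_g(B)-h^1(\cO_X(-D))$.
\item If $N-K_X$ is nef, then $H^1(\cO_X(N))=0$.
\item If $N$ has no fixed component, then $h^1(\cO_X(N'+N))\le h^1(\cO_X(N'))$.
\end{enumerate}
\end{lem}

\begin{proof}
The cohomology of $0\to\cO_X(-D)\to\cO_X\to\cO_D\to0$ gives (1). Part (2) is the Grauert-Riemenschneider vanishing theorem (see \cite{Gi}). In (3) there is an injection $\cO_X(N')\to\cO_X(N'+N)$ whose cokernel has affine support.
\end{proof}

\subsection{The cohomological cycle}\label{ss:coh}
There is a cycle $C\ge0$, the \emph{cohomological cycle}, such that a cycle $D\ge0$ has $h^1(\cO_D)=p_g(B)$ if $D\ge C$, and $h^1(\cO_D)<p_g(B)$ otherwise (\cite[4.8]{chap}).

\begin{lem}\label{l:chi}
On any resolution the following hold.
\begin{enumerate}
\item $\chi(C)\le0$.
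\item $\chi(M)\le1$. If $\chi(M)=1$, then $M$ represents $\n$ and $MC=0$.
\item If $p_g(B)=1$, then $\chi(D)\ge0$ for every cycle $D>0$, and $\chi(D)\ge1$ unless $D\ge C$. In particular $\chi(C)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E_i\le C$. By duality $H^0(\cO_C(K_X+C))$ has dimension $p_g(B)$, while the kernel of its restriction to $E_i$ has dimension $h^1(\cO_{C-E_i})<p_g(B)$. Hence $(K_X+C)E_i\ge0$. Summing over $C$ gives $\chi(C)\le0$.

(2) Take $g\in\n$ with $\di_X(g)=M+H$, where $H$ contains no $E_i$, and consider
\[
0\to\cO_X\xrightarrow{\ g\ }\cO_X(-M)\to\cO_H(-M)\to0 .
\]
As $H$ is affine, $H^1(\cO_X)\to H^1(\cO_X(-M))$ is surjective. By Lemma \ref{l:basic} (1), its kernel has dimension $1-\chi(M)$. Thus $\chi(M)\le1$. If equality holds, then $\n\to H^0(\cO_H(-M))$ is surjective, so $\cO_X(-M)$ is generated, and $h^1(\cO_X(-M))=p_g(B)$. This means that $\n$ is a $p_g$-ideal, and then $\cO_C(-M)\cong\cO_C$ by \cite[Theorem 3.10]{OWYgood} (see also \cite[4.4]{OWY}).

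(3) We have $h^0(\cO_D)\ge1$ and $h^1(\cO_D)\le1$, and $h^1(\cO_D)=0$ unless $D\ge C$.
\end{proof}

As in \cite{OWY}, let $C_X$ be the smallest cycle with $H^0(\cO_X(K_X+C_X))=K_B$, and put $L=K_X+C_X$. Then $L$ has no fixed component, and the positive part of $C_X$ is $C$ (\cite[Remark 2.8]{OWY}).

\begin{thm}[Okuma-Watanabe-Yoshida \cite{OWY}]\label{t:OWY}
\leavevmode
\begin{enumerate}
\item Assume that $\n$ is represented by $Z$ and that $\cO_X(L)$ is generated. If $LC=0$, then $B$ is almost Gorenstein and $\type(B)=LZ+1$.
\item If $B$ is rational or elliptic, then $B$ is almost Gorenstein. If $B$ is elliptic, then on every resolution $\cO_X(L)$ is generated and $LC=0$.
\end{enumerate}
\end{thm}

In (1), a general element of $K_B$ trivializes $\cO_C(L)$. Hence $h^1(\cO_X(L))=p_g(B)$ by \cite[Lemma 2.5]{OWY}, and \cite[Theorems 3.2 and 4.3]{OWY} apply. Part (2) is \cite[3.4, 3.6--3.8]{OWY}.

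\subsection{General hyperplane sections}\label{ss:hyp}
Assume that $A$ is Cohen-Macaulay. Let $\rho\colon Y\to V$ be a resolution such that $\m\cO_Y=\cO_Y(-W)$ is invertible. For a general $f\in\m$ we put $B=A/fA$ and write $\di_Y(f)=W+X$.

\begin{lem}\label{l:hyp}
\leavevmode
\begin{enumerate}
\item $B$ is normal, $X\to\Spec B$ is a resolution, $\n$ is represented by $Z=W|_X$, and $K_X\sim K_Y|_X-Z$.
\item Let $D\not\subset\supp W$ be a prime divisor on $Y$, chosen before $f$. Then $D|_X$ contains no $E_i$. If $\rho(D)$ is a curve, then $D\cap X=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor $X$ is a general member of a linear system without base points. So it is nonsingular, and it contains no component of $W$ or of $D\cap W$. In particular $D|_X$ contains no $E_i$.

The map $\rho$ is an isomorphism outside a closed subset of $V$ of dimension at most one, and this subset meets $\Spec B$ only at $\m$. Hence $X\setminus W\cong\Spec B\setminus\{\n\}$. Since $B$ is Cohen-Macaulay, it is normal. The formula for $K_X$ is adjunction. Finally, if $\rho(D)$ is a curve, then the divisor $D|_X$ is supported on $E$, so it is zero.
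\end{proof}

\section{The case when $Z_K\le M$; the case when $A$ is canonical}\label{s:main}

We begin with a theorem on surface singularities alone.

\begin{thm}\label{t:surface}
Assume that $B$ is not rational, and let $X$ be the minimal resolution. Then $Z_K\le M$ if and only if $B$ is numerically Gorenstein and $p_g(B)=1$. When this is so, one of the following holds:
\begin{enumerate}
\item[(a)] $M=Z_K$;
\item[(b)] $\chi(M)=1$, $C^2=-1$, and $M-Z_K$ has no component in common with $C$.
\end{enumerate}
\end{thm}

We prepare two lemmas. In both, $B$ is not rational, $X$ is minimal, and
\[
G:=M-Z_K\ge0 .
\]
Since $G$ is numerically equivalent to $M+K_X$, we have
\begin{equation}\label{eq:G}
2\chi(M)=-MG\ge0,\qquad G^2=K_XG-2\chi(M),\qquad K_XG\ge0 .
\end{equation}

\begin{lem}\label{l:one}
If $\chi(M)=1$, then $C^2=-1$, $K_XC=1$ and $p_g(B)=1$.
\end{lem}

\begin{proof}
By Lemma \ref{l:chi} (2) we have $MC=0$, so $GC=K_XC=-C^2-2\chi(C)$. The $\Q$-cycle $G+C$ is not zero, because $G\ge0$ and $C>0$. Therefore \eqref{eq:G} gives
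\[
0>(G+C)^2=K_XG-2-C^2-4\chi(C).
\]
Here $K_XG\ge0$, and $-C^2\ge1$ and $-\chi(C)\ge0$ are integers. Hence $C^2=-1$ and $\chi(C)=0$, and so $K_XC=1$.

If $C=C'+C''$ with $C',C''>0$, then $2C'C''=-1-C'^2-C''^2>0$. Thus $C$ is numerically connected, and $h^0(\cO_C)=1$ by Ramanujam's lemma (\cite[II.12]{BHPV}). It follows that $p_g(B)=h^1(\cO_C)=1$.
\end{proof}

\begin{lem}\label{l:numGor}
If $\chi(M)=1$, then $Z_K$ is integral, and $G$ has no component in common with $C$.
\end{lem}

\begin{proof}
By Lemma \ref{l:one} we have $p_g(B)=1$, so Lemma \ref{l:chi} (3) applies. If $D>0$ and $\chi(D)=0$, then $H^0(\cO_X(-D))=\n$ by Lemma \ref{l:basic} (1), and so $D\le M$. Hence there are only finitely many such cycles, and $C$ is one of them. Let $N$ be a maximal one, and put $F=M-N>0$. We will show that $N=Z_K$.

By maximality, $\chi(D)-ND=\chi(N+D)\ge1$ for every $D>0$. Taking $D=E_i$ shows that $N$ is anti-nef, and taking $D=C$ shows that $NC\le-1$. Using $MC=0$ and $\chi(F+C)\ge0$, we get
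\[
1\le -NC=FC\le\chi(F)\le\chi(F)-NF=\chi(M)=1 .
\]
Therefore
\begin{equation}\label{eq:F}
NC=-1,\qquad FC=1,\qquad \chi(F)=1,\qquad NF=0 .
\end{equation}
In particular $F\not\ge C$. So every connected component of $F$ has $\chi\ge1$, and hence $\supp F$ is connected.

Next, let $C'=\min(C,F)$ and $C''=C-C'>0$. If $C'>0$, then $C'C''=\chi(C')+\chi(C'')\ge2$. Since $F-C'$ and $C''$ have no common component, this gives
\[
0=MC''=NC''+C'C''+(F-C')C''\ge-1+2,
\]
which is absurd. Thus $F$ and $C$ have no common component.

Now put $P=Z_K-N=F-G$, and let $T$ be the union of the $E_i$ with $NE_i=0$. We have $NP=2\chi(N)=0$ and $NF=0$, hence $NG=0$. As $N$ is anti-nef and $F,G\ge0$, both $F$ and $G$ are supported on $T$, and so is $P$. For $E_i\subset T$ we have $PE_i=-K_XE_i\le0$. By Lemma \ref{l:neg}, $P\ge0$ and $\supp P$ is a union of connected components of $T$. Since $P\le F$ and $\supp F$ is connected, either $P=0$ or $\supp P=\supp F$. The latter would give $PC>0$, because $F$ meets $C$ and has no component in common with it. But $PC=-K_XC-NC=0$ by Lemma \ref{l:one} and \eqref{eq:F}. Hence $P=0$, that is, $Z_K=N$ and $G=F$.
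\end{proof}

\begin{proof}[Proof of Theorem \ref{t:surface}]
Suppose first that $Z_K$ is integral. Then $\chi(Z_K)=0$, and $H^1(\cO_X(-Z_K))=0$ by Lemma \ref{l:basic} (2). As $Z_K$ is anti-nef and $B$ is not rational, $Z_K>0$. So Lemma \ref{l:basic} (1) gives
\begin{equation}\label{eq:pg}
\ell\bigl(B/H^0(\cO_X(-Z_K))\bigr)=p_g(B).
\end{equation}
If moreover $p_g(B)=1$, then $H^0(\cO_X(-Z_K))=\n$, and hence $Z_K\le M$.

Conversely, assume that $Z_K\le M$. By \eqref{eq:G} and Lemma \ref{l:chi} (2), $\chi(M)$ is $0$ or $1$. If $\chi(M)=0$, then $G^2\ge0$ by \eqref{eq:G}. Thus $M=Z_K$, and $p_g(B)=1$ by \eqref{eq:pg}. If $\chi(M)=1$, we apply Lemmas \ref{l:one} and \ref{l:numGor}.
\end{proof}

\subsection{Canonical singularities}
Let $\Delta\ge0$ be a $\Q$-divisor on $V$ such that $K_V+\Delta$ is $\Q$-Cartier. For $\rho\colon Y\to V$ as in Subsection \ref{ss:hyp}, write
\begin{equation}\label{eq:disc}
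K_Y=\rho^*(K_V+\Delta)+R+R'-\Delta_Y .
\end{equation}
Here $\Delta_Y$ is the strict transform of $\Delta$, the components of $R$ are mapped to the closed point, and those of $R'$ are mapped onto curves. The coefficients of $R$ and $R'$ are the \emph{discrepancies}.

\begin{defn}
The pair $(V,\Delta)$ is \emph{canonical at $\m$} if $R\ge0$ for every such $Y$. Equivalently, its minimal log discrepancy at $\m$ is at least one.
\end{defn}

The ring $A$ is a \emph{canonical singularity} if $K_V$ is $\Q$-Cartier and all discrepancies of $(V,0)$ are non-negative. In that case $A$ is Cohen-Macaulay (\cite{El}, \cite[Theorem 5.22]{KM}), and $(V,0)$ is canonical at $\m$.

\begin{thm}\label{t:main}
Assume that $A$ is a three-dimensional canonical singularity or, more generally, that $A$ is Cohen-Macaulay and some pair $(V,\Delta)$ is canonical at $\m$. Let $B=A/fA$ for a general $f\in\m$.
\begin{enumerate}
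\item Either $B$ is rational, or $B$ is numerically Gorenstein and $p_g(B)=1$.
\item If $B$ is not rational, then $\Delta=0$ and some divisor with center $\m$ has discrepancy zero.
\item $A$ is almost Gorenstein.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of Subsection \ref{ss:hyp}. By Lemma \ref{l:hyp} and \eqref{eq:disc}, the divisor $K_X+Z$ is numerically equivalent to $R|_X-\Delta_Y|_X$, and $\Delta_Y|_X$ contains no $E_i$. Define a $\Q$-cycle $P$ on $X$ by
\begin{equation}\label{eq:adj}
Z-Z_K=R|_X+P .
\end{equation}
Then $PE_i=-(\Delta_Y|_X)E_i\le0$ for all $i$, so $P\ge0$ by Lemma \ref{l:neg}. Thus $Z_K\le Z$. If $B$ is not rational, we push this inequality forward to the minimal resolution and apply Theorem \ref{t:surface}. This proves (1).

Suppose that $\Delta\ne0$. Then $\supp\Delta$ meets $\Spec B$ in a curve. So $\Delta_Y|_X$ is not zero, and it meets $E$. Hence $P\ne0$, and $\supp P=E$ by Lemma \ref{l:neg}. If instead all components of $W$ have positive discrepancy, then $\supp(R|_X)=E$. In either case all coefficients of $Z-Z_K$ are positive. For non-rational $B$ this contradicts both (a) and (b) of Theorem \ref{t:surface}, which proves (2).

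By (1) and Theorem \ref{t:OWY} (2), $B$ is almost Gorenstein. So (3) follows from Proposition \ref{p:GTT} (1).
\end{proof}

\begin{rem}
Let $V'\to V$ be a small projective birational morphism, not an isomorphism, such that $V'$ has canonical singularities and $-K_{V'}$ is ample. Let $\Delta$ be the image of $\frac1mD$, where $D\in|-mK_{V'}|$ is general and $m$ is large and divisible. Then $(V,\Delta)$ is Kawamata log terminal and canonical at $\m$, and $\Delta\ne0$. Hence $B$ is rational and $A$ is almost Gorenstein, although $A$ is not $\Q$-Gorenstein. For flipping contractions of an irreducible curve on a terminal threefold, the hyperplane sections were described by Koll\'ar and Mori \cite{KMflip}.
\end{rem}

\section{The tangent cone and the type of $A$}\label{s:cone}

Let $A$ and $B$ be as in Theorem \ref{t:main}, and assume that $A$ is not regular. Put $e=e_0(A)=e_0(B)$. We define
\[
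\delta=-C^2,
\]
where $C$ is the cohomological cycle on the minimal resolution of $B$. Thus $\delta=0$ exactly when $B$ is rational. For Gorenstein $A$ this is Reid's invariant $k$ in \cite[\S 2]{C3f}.

\begin{thm}\label{t:cone}
The ring $\gr_\m(A)$ is Cohen-Macaulay. Write its Hilbert series as $h(t)/(1-t)^3$.
\begin{enumerate}
\item If $\delta\le2$, then
\[
h(t)=1+(e-1)t,\quad \emb A=e+2,\quad \type(A)=e-1 .
\]
\item If $\delta\ge3$, then
\[
h(t)=1+(e-2)t+t^2,\quad \emb A=e+1,\quad \type(A)=e+1-\delta .
\]
Moreover, all powers of $\m$ are integrally closed, and the blowing up $\sigma\colon V'\to V$ of $\m$ satisfies $K_{V'}=\sigma^*K_V$.
\end{enumerate}
\end{thm}

We need two lemmas on surface singularities. The first is essentially known (cf.\ \cite{ORWY}). A bar denotes integral closure.

\begin{lem}\label{l:red}
Assume that $p_g(B)\le1$ and that $\n$ is represented by $Z$ on $X$. Let $Q$ be a minimal reduction of $\n$. Then $\gr_\n(B)$ is Cohen-Macaulay, and one of the following holds:
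\begin{enumerate}
\item[(i)] $\n^2=Q\n$;
\item[(ii)] $\ell(\n^2/Q\n)=1$, $\n^3=Q\n^2$, $p_g(B)=1$, $\chi(Z)=0$, and $\ol{\n^n}=\n^n$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge1$ put $d_n=h^1(\cO_X(-(n-1)Z))-h^1(\cO_X(-nZ))$. By Lemma \ref{l:basic}, we have $d_n\ge0$, $\sum d_n\le p_g(B)\le1$, and $d_1=1-\chi(Z)$. The two generators of $Q$ give an exact sequence
\[
0\to\cO_X(-(n-1)Z)\to\cO_X(-nZ)^{\oplus2}\to\cO_X(-(n+1)Z)\to0,
\]
from which $\ell\bigl(\ol{\n^{n+1}}/Q\ol{\n^n}\bigr)=d_n-d_{n+1}$. So the $d_n$ do not increase, and $d_n=0$ for $n\ge2$. Therefore
\[
\ell\bigl(\ol{\n^2}/Q\n\bigr)=d_1\le1,\qquad \ol{\n^{n+1}}=Q\ol{\n^n}\quad(n\ge2).
\]
If (i) fails, then $d_1=1$ and $\n^2=\ol{\n^2}$, and (ii) follows. In both cases $\n^3=Q\n^2$, and $Q\cap\n^2=Q\n$ holds for any minimal reduction. Hence $\gr_\n(B)$ is Cohen-Macaulay by the criterion of Valabrega and Valla \cite{VV}.
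\end{proof}

\begin{lem}\label{l:type}
If $p_g(B)=1$ and $X$ is minimal, then $\type(B)=(K_X+C)M+1$.
\end{lem}

\begin{proof}
Write $C_X=C-D$, where $D\ge0$ has no component in common with $C$. By vanishing and duality, $h^1(\cO_X(K_X+C))=h^0(\cO_C)$, which is $1$ because $\chi(C)=0$. The sheaves $\cO_X(L)\subset\cO_X(K_X+C)$ have the same global sections $K_B$. Hence, by Lemma \ref{l:basic} (3),
\[
\chi(D)+(K_X+C)D=\chi(\cO_D(K_X+C))=h^1(\cO_X(L))-1\le0 .
\]
If $D>0$, the left side is positive by Lemma \ref{l:chi} (3). So $L=K_X+C$. By Theorem \ref{t:OWY} (2), $\cO_X(L)$ is generated. Let $\phi\colon X'\to X$ be a resolution on which $\n$ is represented by $Z$. Then $K_B\cO_{X'}=\phi^*\cO_X(L)$, and Theorem \ref{t:OWY} gives $\type(B)-1=(\phi^*L)Z=LM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}]
The element $f$ is superficial, and $\gr_\n(B)$ is Cohen-Macaulay by Theorem \ref{t:main} and Lemma \ref{l:red}. By Sally's lemma (\cite[Lemma 2.2]{HM}), the initial form of $f$ is a non-zero divisor and $\gr_\m(A)$ is Cohen-Macaulay. So $h(t)$ is the Hilbert series of the graded ring associated with $B/Q$. It equals $1+(e-1)t$ in case (i) of Lemma \ref{l:red}, and $1+(e-2)t+t^2$ in case (ii). This determines the embedding dimension. Also, $\type(A)=\type(B)$ is the dimension of the socle of $B/Q$. It equals $e-1$ in case (i), and is smaller in case (ii).

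We next relate the two cases to $\delta$. If $B$ is rational, then $\delta=0$ and (i) holds. Otherwise we apply Theorem \ref{t:surface} on the minimal resolution. In its case (b) we have $\delta=1$, and (i) holds because $M$ represents $\n$ and $\chi(M)=1$. In its case (a), Lemma \ref{l:type} and the equality $K_XC=\delta$ give
\begin{equation}\label{eq:type}
\type(B)=-M^2-\delta+1 .
\end{equation}
If $M$ represents $\n$, then $\type(B)=e+1-\delta$. Thus either $\delta=2$ and (i) holds, or $\delta\ge3$ and (ii) holds. If $M$ does not represent $\n$, let $\phi$ be the blowing up of a base point of $\cO_X(-M)$, with exceptional curve $E'$. The new maximal ideal cycle is $M'=\phi^*M+mE'$ with $m\ge1$, and $\chi(M')=m(m+1)/2$. By Lemma \ref{l:chi} (2), $m=1$ and $M'$ represents $\n$. So (i) holds and $e=-M^2+1$, and \eqref{eq:type} forces $\delta=1$. This proves all the numerical assertions.

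Assume finally that $\delta\ge3$, and return to the notation of Subsection \ref{ss:hyp}. Let $y\in\ol{\m^n}=H^0(\cO_Y(-nW))$. By (ii) we can write $y=y'+fz$ with $y'\in\m^n$ and $z\in A$. Comparing orders along $W$ gives $z\in\ol{\m^{n-1}}$. By induction on $n$, we get $y\in\m^n$. In particular $V'$ is normal.

By Theorem \ref{t:main} (2) we have $\Delta=0$, so $P=0$ in \eqref{eq:adj}. Writing $R=\sum a_jD_j$, we obtain
\[
0=2\chi(Z)=-Z(Z-Z_K)=\sum a_j\,(-W|_{D_j})^2 .
\]
Each term is non-negative, and $(-W|_{D_j})^2>0$ if $D_j$ is not contracted by $Y\to V'$. Hence every exceptional divisor of $\sigma$ has discrepancy zero.
\end{proof}

\begin{quest}
Is a $d$-dimensional log terminal singularity almost Gorenstein whenever its minimal log discrepancy at the closed point is at least $d-2$? This holds for $d=2$ by rationality, and for $d=3$ by Theorem \ref{t:main}.
\end{quest}

\section{Examples of canonical and log terminal singularities}\label{s:ex}

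We first show that non-rational hyperplane sections occur in higher index.

\begin{ex}
Let $S=k[x,y,z,w]/(x^3+y^3+z^3-w^3)$. Let $\alpha$ and $\beta$ be the diagonal automorphisms of order three with weights $(1,1,1,0)$ and $(0,1,2,1)$, and let $A$ be the local ring of $S^{\langle\alpha,\beta\rangle}$ at the origin. The group acts freely outside the origin. Its subgroups of order three are $\langle\alpha\rangle$ and the three obtained from $\langle\beta\rangle$ by permuting $x,y,z$ cyclically.

The blowing up $\widetilde Y$ of the origin is a crepant resolution of $\Spec S$, whose exceptional divisor is a cubic surface. On it $\alpha$ fixes the curve $w=0$, with local weights $(1,0,2)$ on $\widetilde Y$. The element $\beta$ fixes the three points $x=z=0$, where the local coordinates $y$, $x/y$, $z/y$ have weights $(1,2,1)$. The fixed loci of the four subgroups are disjoint. So the singularities of $\widetilde Y/\langle\alpha,\beta\rangle$ are a curve of type $A_2$ and terminal points of type $\frac13(1,2,1)$. This quotient is crepant over $V$. Hence $A$ is an isolated canonical singularity of index three.

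The invariant ring is free over $k[x^3,y^3,z^3]$, with basis
\begin{gather*}
1,\quad xyz,\quad x^2y^2z^2,\\
x^2zw,\quad xy^2w,\quad yz^2w,\quad xz^2w^2,\quad x^2yw^2,\quad y^2zw^2 .
\end{gather*}
All non-constant invariants have degree at least three, so $J=(x^3,y^3,z^3)A$ is a reduction of $\m$, and $e=9$. In $A/J$ the only non-zero product of two non-constant basis elements is $xyz\cdot xyz$. Thus
\[
h(t)=1+7t+t^2,\qquad \type(A)=7 .
\]
By Theorem \ref{t:cone}, $\delta=3$. The general hyperplane section of $A$ is therefore an elliptic singularity which is numerically Gorenstein but not Gorenstein.
\end{ex}

The next example shows that Theorem \ref{t:main} extends neither to log terminal singularities nor to dimension four.

\begin{ex}
Let $A_{d,n}$ be the local ring at the origin of the $n$-th Veronese subring of $k[x_1,\dots,x_d]$, where $d\ge3$. Its canonical module is generated by the forms of degree $s$, where $0\le s<n$ and $s\equiv-d \pmod n$. If $\omega\in K_{A_{d,n}}$ has order $s'\ge s$, then a count of initial forms gives $e_0(K_{A_{d,n}}/\omega A_{d,n})=s'n^{d-2}$.

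The ring $A_{3,4}$ is log terminal. It has type $3$, while the multiplicity above is at least $4$. The ring $A_{4,3}$ is terminal. It has type $10$, while the multiplicity above is at least $18$. So neither ring is almost Gorenstein. Note also that the general hyperplane section of $A_{3,n}$ is a cone over a plane curve of degree $n$, so $p_g(B)$ is unbounded for log terminal singularities.
\end{ex}

\section{Toric singularities}\label{s:toric}

Let $\Sigma\subset\mathbb R^3$ be a three-dimensional rational polyhedral cone containing no line, and let $A$ be the localization of $k[t^u\mid u\in\Sigma\cap\Z^3]$ at its monomial maximal ideal. Then $A$ is Cohen-Macaulay. Put
\[
\Pi=\conv\bigl(\Sigma\cap\Z^3\setminus\{0\}\bigr),\qquad
\Lambda=\Z^3\cap\Int\Sigma\cap\partial\Pi .
\]
Thus $\Pi$ is the Newton polyhedron of $\m$, and $\Lambda$ is the set of interior lattice points of the cone that lie on the boundary of $\Pi$. We refer to \cite{Fu} for toric geometry.

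\begin{thm}\label{t:toric}
$A$ is almost Gorenstein if and only if every two-dimensional face of $\Pi$ contains at most one point of $\Lambda$.
\end{thm}

For the cone over a lattice polygon, the condition says that the polygon has at most one interior lattice point, in agreement with Higashitani's results on standard graded rings \cite{Hig}. To prove necessity we use the following obstruction, which is valid for any $B$.

\begin{lem}\label{l:obst}
Assume that $\n$ is represented by $Z$ on $X$ and that $\cO_X(L)$ is generated. Let $\Gamma$ be the zero divisor of a general $\omega\in K_B=H^0(\cO_X(L))$, and let $\psi$ be the morphism from $E$ to a projective space defined by the generators of $\n$. Suppose that $\Gamma$ meets $C$ transversally at a point $p$ where the scheme $C$ is nonsingular, and that $\psi(p')\ne\psi(p)$ for all other $p'\in\Gamma\cap E$. Then $B$ is not almost Gorenstein.
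\end{lem}

\begin{proof}
Put $U=K_B/\omega B\subset H^0(\cO_\Gamma(L))$. Choose $g\in\n$ which generates $\cO_X(-Z)$ along $\Gamma$. Then $\ell(U/gU)=Z\Gamma=ZL$.

Suppose that $B$ is almost Gorenstein, and take $\omega'\ne0$ such that $U'=K_B/\omega'B$ satisfies $\mu(U')=e_0(U')$. The zero divisor of $\omega'$ is $\Gamma'+D$, where $D\ge0$ is a cycle and $\Gamma'$ contains no $E_i$. The ring $B$ is not regular, as $C\ne0$. So Proposition \ref{p:GTT} (2) gives
\[
\mu(U)\ge\type(B)-1=e_0(U')=Z\Gamma'=ZL-ZD\ge\ell(U/gU).
\]
Hence $\n U=gU$. In other words, $U$ is stable under multiplication by the regular functions $y/g$ on $\Gamma$, where $y\in\n$.

These functions separate $p$ from the other points of $\Gamma\cap E$. So some polynomial $h$ in them has $h(p)=1$ and vanishes on the finite scheme $\Gamma\cap C$ away from $p$. Take $\eta\in K_B$ generating $\cO_X(L)$ at $p$. Since $hU\subset U$, there is $\eta'\in K_B$ with $\eta'|_\Gamma=h\,\eta|_\Gamma$. The restriction of $\eta'/\omega$ to $C$ is then a section of $\cO_C(p)$ with a pole at $p$. By the Riemann-Roch theorem and duality, every section of $\cO_C(K_X+C)$ vanishes at $p$.

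On the other hand, $p$ lies on only one $E_i$ because $\omega$ is general. So $C_X\le C$, with equality near $p$. Thus $\eta$ gives a section of $\cO_C(K_X+C)$ which does not vanish at $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:toric}]
Put $\Pi'=\conv(\Z^3\cap\Int\Sigma)$. Let $Y$ be a toric resolution whose fan refines the normal fans of $\Pi$ and $\Pi'$. For the primitive generator $v$ of a ray of the fan, let $D_v$ be the corresponding divisor. Let $m(v)\le m'(v)$ be the minima of $v$ on $\Pi$ and $\Pi'$, and let $\Pi_v$ and $\Pi'_v$ be the faces on which they are attained. Then $W=\sum m(v)D_v$. We take $f$, $B$ and $X$ as in Subsection \ref{ss:hyp}. By Bertini's theorem, $X$ is transversal to all torus orbits. By Proposition \ref{p:GTT} (1), $A$ is almost Gorenstein if and only if $B$ is.

The module $K_A$ is generated by the forms $t^u\,dt_1\wedge dt_2\wedge dt_3/t_1t_2t_3$ with $u\in\Z^3\cap\Int\Sigma$. Hence
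\[
K_A\cO_Y=\cO_Y\Bigl(K_Y+\sum(1-m'(v))D_v\Bigr).
\]
The map $\eta\mapsto\Res_X(\eta/f)$ sends $K_A$ onto $K_B$. So $\cO_X(L)\cong(K_A\cO_Y)|_X$ is generated, and
\[
C_X=\sum\bigl(1+m(v)-m'(v)\bigr)D_v|_X .
\]
The terms with $m(v)=0$ vanish here: either $D_v$ is not exceptional and $m'(v)=1$, or $D_v$ is disjoint from $X$ by Lemma \ref{l:hyp}. Taking the positive part, we find that $C$ is the reduced curve $\sum D_v|_X$, summed over the $v$ with $m(v)=m'(v)$. These are the $v$ for which $\Pi_v$ meets $\Lambda$. For such a $v$, the face $\Pi_v$ is compact, $\Pi'_v=\conv(\Pi_v\cap\Lambda)$, and $L\cdot D_v|_X$ is the normalized mixed area of $\Pi_v$ and $\Pi'_v$.

Assume that no two-dimensional face contains two points of $\Lambda$. Then each of these $\Pi'_v$ is a point, so $LC=0$. By Theorem \ref{t:OWY} (1), $B$ is almost Gorenstein.

Conversely, assume that a two-dimensional face $\Pi_v$ contains two points of $\Lambda$. Then the mixed area is positive. So the curve $\Gamma$ of Lemma \ref{l:obst} meets $D_v|_X$ transversally at a point $p$ of the open orbit of $D_v$. Let $p'\in E$ satisfy $\psi(p')=\psi(p)$. A monomial $t^u\in\m$ generates $\cO_Y(-W)$ at $p'$ exactly when $u$ lies in the intersection of the faces $\Pi_{v'}$ with $p'\in D_{v'}$. This intersection must therefore be $\Pi_v$. As $\Pi_v$ has dimension two, $p'$ lies in the open orbit of $D_v$ too. The polygon $\Pi_v$ contains a lattice triangle with no lattice points other than its vertices, and two edges of this triangle form a basis of the characters of that orbit. So $\psi$ is injective there, and $p'=p$. By Lemma \ref{l:obst}, $B$ is not almost Gorenstein.
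\end{proof}

\begin{ex}
For $n\ge1$, let $\Sigma$ be generated by
\[
a=(1,0,0),\quad b=(0,1,0),\quad c_1=(-1,-1,3),\quad c_2=(3n-1,3n-1,-3).
\]
The triangles $abc_1$ and $abc_2$ lie in the planes $u_1+u_2+u_3=1$ and $u_1+u_2+(2n-1)u_3=1$, and their union is the union of the compact faces of $\Pi$. The set $\Lambda$ consists of their barycenters $(0,0,1)$ and $(n,n,-1)$. If $n=1$, the two triangles form a single face, and $A$ is not almost Gorenstein. If $n\ge2$, then $A$ is almost Gorenstein. In the latter case each triangle contributes an elliptic curve to $E$, so $B$ is neither rational nor elliptic.
\end{ex}

\end{document}
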